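\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}

\title{FLAVOR HIERARCHIES AND A VECTOR LEPTOQUARK FROM 5D\\ WITH TEN PERCENT TUNING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A warped geometry with one brane per family can produce the flavor hierarchies, the $U_1$ leptoquark of 4321 models and a pseudo-Nambu-Goldstone Higgs, but its Higgs potential is tuned at the per mille level. We reduce this tuning to about $10\%$ without moving the family branes or changing the 4321 vector spectrum. The extra dimension is continued past the brane that breaks 4321, and the new interval hosts a twin Higgs. We derive the one-loop top potential from closed-form propagators and show that its tuning obeys $\Delta\leq f^2/2v^2-1$. The vector-like quark that 4321 models already contain raises the Higgs mass from 84 to 125\,GeV. With the same coupling, it offsets the shift of the $W$ mass caused by Higgs compositeness. Recent composite Higgs models with deconstructed flavor, which have no such leptoquark, quote a tuning of $3\%$.
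\end{abstract}

\section{Introduction}

The Yukawa hierarchies and the lightness of the Higgs are two unexplained features of the same sector of the Standard Model (SM). The 5D model of Refs.~\cite{Lizana,FM} treats them together. Each family lives near its own brane, the Higgs is a pseudo-Nambu-Goldstone boson (pNGB), and third-family quark-lepton unification provides a vector leptoquark for the $B$-anomalies. Muon-electron universality in $b\to s\ell\ell$ now agrees with the SM~\cite{LHCb}, so the leptoquark is mainly motivated by $b\to c\tau\nu$. The weak point of the model is a per mille cancellation in the Higgs potential.

Later work reduced this cancellation by deconstructing only the electroweak (EW) and $B-L$ interactions~\cite{Covone,Lizana2,DI}. These are 4D effective theories without the leptoquark, and Refs.~\cite{Covone,DI} reach a tuning of $3\%$. A warped twin Higgs with anarchic flavor is tuned at the percent level~\cite{CGTW}, and the supersymmetric approach of Ref.~\cite{AGRS} also leaves a little hierarchy. Twin Higgs effective theories can reach $10\%$ or better~\cite{Contino,Gegenbauer}, but flavor is then either left unexplained or added as a separate sector~\cite{BHH}.

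Here we construct a 5D model that keeps the flavor mechanism and the leptoquark of Refs.~\cite{Lizana,FM} and is tuned at about $10\%$. To our knowledge, this is the mildest tuning obtained so far in a model where the flavor hierarchies and a pNGB Higgs have a common dynamical origin.

\section{4321 model and the little hierarchy}

The 4321 models~\cite{DiLuzio,Bordone,Greljo,Cornella} have gauge group
\begin{equation}
\mathcal G_{4321}=SU(4)_h\times SU(3)_l\times SU(2)_L\times U(1)_X .
\end{equation}
In the non-universal version, $SU(4)_h$ acts on the third family and $SU(3)_l$ on the light quarks. The breaking to the SM group $\mathcal G_{\rm SM}$ gives mass to a leptoquark $U_1\sim({\bf 3},{\bf 1})_{2/3}$, a color octet $G'$ and a $Z'$. A vector-like fermion $\chi\sim({\bf 4},{\bf 1},{\bf 2})_0$ mixes with the SM doublets and so couples $U_1$ to the second family.

In Refs.~\cite{Lizana,FM} this group propagates in a Randall-Sundrum (RS) background~\cite{RS},
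\begin{equation}
{\rm d}s^2=(kz)^{-2}\left(\eta_{\mu\nu}{\rm d}x^\mu{\rm d}x^\nu-{\rm d}z^2\right).
\end{equation}
Following the multi-scale picture of flavor~\cite{PP,FM0}, the three family branes sit at $z_i=1/\Lambda_i$, with
\begin{equation}
\ln(z_2/z_1)=4,\qquad kL\equiv\ln(z_3/z_1)=10,\qquad \Lambda_3=8\,{\rm TeV}.
\label{eq:branes}
\end{equation}
Space ends at $z_3$, where both 4321 and the $SO(5)$ symmetry of the Higgs are broken. This one scale fixes the leptoquark mass, $M_{15}\approx\Lambda_3\sqrt{2/kL}\approx3.6\,$TeV, and the Higgs decay constant, $f\approx2\Lambda_3/g_*=6.4\,$TeV for a Kaluza-Klein (KK) coupling $g_*=2.5$.

We use a single tuning measure throughout. For a potential $V=\sum_a c_aV_a$, we define
\begin{equation}
\Delta=\max_a\left|\frac{\partial\ln\xi}{\partial\ln c_a}\right|,\qquad
\xi=\sin^2\frac{\langle h\rangle}{f}=\frac{v^2}{f^2},\qquad v=246\,{\rm GeV}.
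\label{eq:Delta}
\end{equation}
The potential of Ref.~\cite{FM} is $\alpha\cos(h/f)-\beta\sin^2(h/f)$. It gives $\xi=1-\alpha^2/4\beta^2$, so $\Delta=2(1-\xi)/\xi\approx1.4\times10^3$. In the benchmark of Ref.~\cite{DI}, with vector resonances at $M_\rho\approx8\,$TeV, the $SU(2)_L$ term of its Eq.~(10) alone is $9g_L^2M_\rho^2/32\pi^2\approx50\,m_h^2$.

\subsection{A longer throat and a twin Higgs}

Two things must change. First, $f$ has to be separated from the leptoquark mass. We do this by continuing space beyond $z_3$. Extended throats were proposed in Ref.~\cite{ADHS}, where gauge fields go deeper into the infrared (IR) than the Higgs and the fermions. Here the Higgs and the top go deeper, and the leptoquark stays behind.

Second, the loops in the Higgs potential must be cut off below the KK scale, which has to remain at several TeV. For this we use the twin Higgs mechanism~\cite{CGH}, in the $SO(8)/SO(7)$ form of Refs.~\cite{GT,BGRW,LTW}. Both ingredients are known. What is new is a way of joining them to the flavor throat that preserves the 4321 vector sector, and the resulting role of $\chi$ in the Higgs potential.

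\section{A four-brane model}

We keep the branes of Eq.~\eqref{eq:branes} and end the space on a fourth one at
\begin{equation}
z_{\rm IR}=3z_3,\qquad \Lambda_{\rm IR}=1/z_{\rm IR}\approx2.7\,{\rm TeV}.
\end{equation}
We call $z_1<z<z_3$ the flavor bulk and $z_3<z<z_{\rm IR}$ the Higgs bulk. As in Ref.~\cite{FM}, we take a common curvature and assume that the distances are stabilized~\cite{LNS}. Brane kinetic terms are set to zero.

We will show that the model (i)~has the same 4321 vector bosons as Refs.~\cite{Lizana,FM}, (ii)~generates the flavor hierarchies from the same geometry, (iii)~reproduces $v$ and $m_h$ with $\Delta\approx10$, and (iv)~agrees with EW precision data at the accuracy of our calculation.

\subsection{Gauge sector}

A $Z_2$ symmetry exchanges the visible fields with mirror copies, marked by a tilde. The gauge groups are
\begin{align}
\begin{aligned}
\mathcal G^{\rm flavor}_{\rm bulk}&=\mathcal G_{4321}\times\tilde{\mathcal G}_{4321},\\
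\mathcal G^{3}_{\rm brane}&=\mathcal G_{\rm SM}\times\tilde{\mathcal G}_{\rm SM},\\
\mathcal G^{\rm Higgs}_{\rm bulk}&=SU(3)_c\times U(1)_{X'}\times\widetilde{SU}(3)_c\times\tilde U(1)_{X'}\times SO(8),\\
\mathcal G_{\rm IR}&=SU(3)_c\times U(1)_{X'}\times\widetilde{SU}(3)_c\times\tilde U(1)_{X'}\times SO(7).
\end{aligned}
\end{align}
The first two branes preserve $\mathcal G^{\rm flavor}_{\rm bulk}$. This corresponds to the variant of Ref.~\cite{Lizana} in which the light families unify above $\Lambda_1$. The visible $SU(2)_L\times SU(2)_R$ rotates the first four components of the vector $\bf 8$, with $Y=T_R^3+X'$. The mirror group rotates the last four. At $z_3$, the gauge fields of $\mathcal G^3_{\rm brane}$ are continuous and all the others vanish.

This junction leaves the 4321 vectors untouched. Before EW breaking, all canonically normalized gauge fields of the flavor bulk have the same quadratic action. They therefore split into the SM directions and their orthogonal complement, with no mixing. Only the SM directions continue into the Higgs bulk. The 15 orthogonal fields have Neumann conditions at $z_1$ and Dirichlet conditions at $z_3$, so their masses solve
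\begin{equation}
J_0(mz_1)\,Y_1(mz_3)=Y_0(mz_1)\,J_1(mz_3).
\end{equation}
No parameter of the Higgs bulk appears. At tree level, $U_1$, $G'$ and $Z'$ thus keep their profiles and their mass $M_{15}\approx3.6\,$TeV for any $z_{\rm IR}$.

The seven generators of $SO(8)/SO(7)$ are broken at both ends of the Higgs bulk, and their fifth components are pNGBs. The mirror weak bosons eat three of them, and the other four form the Higgs doublet. In the gauge $A_5=0$, the Higgs is the direction left invariant by the IR $SO(7)$,
\begin{equation}
n=(0,0,0,\sin\theta,0,0,0,\cos\theta),\qquad\theta=h/f .
\end{equation}
From now on $\xi=\sin^2\theta$ also denotes the field. The $Z_2$ acts as $\xi\to1-\xi$.

\subsection{Matter content}

The fields are listed in Table~\ref{tab:fields}. A sign $+$ means that the right-handed (RH) chirality vanishes at that end of the interval, and $-$ that the left-handed (LH) one does. The flavor-bulk fermions have the 5D masses of the corresponding multiplets in Ref.~\cite{Lizana}. The exception is $\chi'$, whose 5D mass we leave free because it only sets the vector-like mass. We also keep the global fermion number imposed there.

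\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\caption{Visible matter fields ($j=1,2$). The upper block lives in the flavor bulk and is classified under $\mathcal G_{4321}$. The lower block lives in the Higgs bulk and is classified under $SU(3)_c\times SO(8)\times U(1)_{X'}$. Each fermion has a mirror copy. At $z_3$, the doublet $\Sigma_V$ and its mirror join into the real field $\Sigma$.}
\vspace{0.2cm}
\begin{tabular}{|c|c|c|}
\hline
Field & Representation & Boundary conditions\\
\hline\hline
$\psi^3,\ \chi$ & $({\bf4},{\bf1},{\bf2})_0$ & $(+,+)$\\
$\chi'$ & $({\bf4},{\bf1},{\bf2})_0$ & $(-,-)$\\
$\psi^3_d$ & $({\bf4},{\bf1},{\bf1})_{-1/2}$ & $(-,-)$\\
$\psi^3_u$ & $({\bf4},{\bf1},{\bf1})_{1/2}$ & quark $(-,+)$, lepton $(-,-)$\\
$q^j,\ \ell^j$ & $SU(4)_h$ singlets with SM charges & $(+,+)$\\
$u^j,\ d^j,\ e^j,\ \nu^j$ & $SU(4)_h$ singlets with SM charges & $(-,-)$\\
$\Sigma_V$ & $({\bf1},{\bf1},{\bf2})_{1/2}$ & see text\\
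\hline\hline
$Q$ & $({\bf3},{\bf8})_{2/3}$ & ${\bf7}\ (-,+)$, ${\bf1}\ (-,-)$\\
$\Sigma$ & $({\bf1},{\bf8})_0$ & see text\\
\hline
\end{tabular}
\label{tab:fields}
\end{table}

The only visible fermion in the Higgs bulk is $Q$, with 5D mass $c_Qk$ and $c_Q=1$. Its $SO(7)$ singlet has a RH zero mode, which is $t_R$. This replaces the zero mode removed from $\psi^3_u$, whose quark component now starts at $\pi\Lambda_3/2\approx13\,$TeV. The chiral spectrum is that of the SM with RH neutrinos, so localized anomalies can be cancelled by Chern-Simons terms.

We give the scalar the Breitenlohner-Freedman (BF) mass $m^2=-4k^2$, as in Ref.~\cite{FM}. Writing $\Sigma=k^{3/2}z^2\sigma$, its quadratic Lagrangian is
\begin{equation}
\mathcal L_\Sigma=\frac12\int{\rm d}z\,z\left[(D_\mu\sigma)^2-(\partial_z\sigma)^2\right]-\frac12\sum_{i=1}^3b_i\,\sigma^2(z_i)-\frac{\delta}{2}\,\sigma_V^2(z_3),
\label{eq:LSigma}
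\end{equation}
with $\sigma(z_{\rm IR})=\sigma_{\rm IR}\,n$. The soft mass $\delta$ is the only breaking of $Z_2$ in the model, so it can naturally be small. For $\delta=0$ and no gauge background, Eq.~\eqref{eq:LSigma} is $O(8)$ invariant. The solution is then $\sigma=\bar\sigma(z)\,n$, with $\bar\sigma$ piecewise linear in $\ln z$, and its energy does not depend on $\theta$. We take $b_1=1/5$, $b_2=b_3=0$ and $\sigma_{\rm IR}=3\,{\rm TeV}^2\approx0.4\,\Lambda_{\rm IR}^2$, so that
\begin{equation}
\bar\sigma(z)=\sigma_{\rm IR}\,\frac{5+\ln(z/z_1)}{5+\ln(z_{\rm IR}/z_1)} .
\label{eq:profile}
\end{equation}
To first order in $\delta$, the scalar generates the potential
\begin{equation}
V_\Sigma=\gamma\,\xi,\qquad\gamma=\tfrac12\,\delta\,\bar\sigma^2(z_3).
\label{eq:gamma}
\end{equation}

The decay constant follows from the zero-momentum action of the broken $SO(8)$ gauge fields. For a profile with $\phi(z_3)=1$ and $\phi(z_{\rm IR})=0$, and with $g_*=\sqrt k\,g_5$,
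\begin{equation}
f^2=\min_\phi\int_{z_3}^{z_{\rm IR}}{\rm d}z\left[\frac{2\phi'^2}{g_*^2z}+z\bar\sigma^2\phi^2\right]+\int_{z_1}^{z_3}{\rm d}z\,z\bar\sigma^2 .
\end{equation}
The first term alone is minimized by $\phi_0=(z_{\rm IR}^2-z^2)/(z_{\rm IR}^2-z_3^2)$. Dropping $\bar\sigma$ gives a lower bound on $f^2$. Using $\phi_0$ as a trial function, with $\bar\sigma\leq\sigma_{\rm IR}$, gives an upper bound:
\begin{equation}
0\leq f^2-\frac{\Lambda_3^2}{2g_*^2}\leq\frac{11\,\sigma_{\rm IR}^2}{6\,\Lambda_3^2}=0.26\,{\rm TeV}^2 .
\end{equation}
Our benchmark is $f=1.23\,$TeV, or $\xi=0.04$. It requires $4.6\leq g_*\leq5.1$, close to the resonance coupling assumed in Ref.~\cite{DI}.

\subsection{Yukawa hierarchies and leptoquark couplings}

The flavor structure arises as follows.
\begin{itemize}
\item {\it Vector-like fermions.} We write on the third brane the mass terms of Ref.~\cite{FM} between $\chi'_R$ and the LH doublets. They make one quark doublet and one lepton doublet heavy, with the same $U(2)$-like mixing pattern. Below, $\chi_L$ denotes the heavy quark doublet and $M_\chi$ its mass.

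\item {\it Top Yukawa.} The third brane also allows the mixing
\begin{equation}
\mathcal L\supset-\left(\lambda_q\,\bar q_L+\lambda_\chi\,\bar\chi_L\right)Q_R^{(1/6)}(z_3)+{\rm h.c.}
\label{eq:mix}
\end{equation}
Here $Q^{(1/6)}$ is the doublet of hypercharge $1/6$ in $Q$, rescaled by $(kz)^{-2}$, and $q_L$ is one combination of the three massless doublets. This gives a rank-one Yukawa matrix, and also a Yukawa coupling between $\chi_L$ and $t_R$. Leptons do not enter the Higgs bulk, so no neutrino acquires a top-sized Yukawa coupling.

\item {\it Light-heavy mixing.} The light doublets enter $q_L$ through their profiles at $z_3$. These are of order $(z_j/z_3)^{1/2}$, that is $0.05$ and $0.007$, the sizes of $V_{cb}$ and $V_{ub}$. The RH light fermions remain confined near their branes, so the leading $U(2)$ breaking is still in the LH sector.

\item {\it Other Yukawas.} These come from $\Sigma_V$. A coupling on the $i$-th brane gives a Yukawa of order $z_i\bar\sigma(z_i)/f$. By Eq.~\eqref{eq:profile}, this equals $4\times10^{-6}$, $4\times10^{-4}$ and $0.3$ for $i=1,2,3$. The six light masses then need coefficients between about $0.5$ and $7$, the largest for the charm. Localizing $\psi^3_d$ on the second brane multiplies the last number by about $(z_2/z_3)^{1/2}$ and gives $y_{b,\tau}\sim10^{-2}$.

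\item {\it Leptoquark couplings.} Because of Eq.~\eqref{eq:mix}, the top doublet has a probability $\epsilon_q^2$ of being in the Higgs bulk. We find $\epsilon_q^2=0.087$ below. Its $U_1$ couplings are multiplied by $(1-\epsilon_q^2)^{1/2}=0.96$, and the lepton and $b_R$ profiles do not change. The tree-level $U_1$ amplitudes for semileptonic $B$ decays are therefore those of the original model, up to this rescaling.
\end{itemize}

Color exchange inside the Higgs bulk adds a four-quark operator for the top doublet. For a KK color coupling up to $g_*$, its coefficient is at most $g_*^2\epsilon_q^4(z_{\rm IR}^2-z_3^2)/2\approx0.01\,{\rm TeV}^{-2}$. This is small compared with $G'$ exchange, $g_4^2/M_{15}^2\approx0.7\,{\rm TeV}^{-2}$ for an $SU(4)_h$ coupling $g_4=3$. We assume the approximate down alignment that $G'$ already requires~\cite{Cornella}.

\subsection{Higgs potential}

We integrate out the Higgs bulk with the holographic method~\cite{ACP}. At Euclidean momentum $p$, the rescaled profiles of $Q$ satisfy
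\begin{equation}
(\partial_z+1/z)F_L=pF_R,\qquad(\partial_z-1/z)F_R=pF_L,
\end{equation}
so $F_R''=p^2F_R$. A source for $Q_R(z_3)$ acquires a kinetic form factor $\Pi=-F_R/(pF_L)|_{z_3}$. With $u=p(z_{\rm IR}-z)$, the IR boundary conditions select $F_R=\sinh u$ for the $\bf7$, and $F_R=pz_{\rm IR}\cosh u-\sinh u$ for the singlet. Define $a=pz_3$ and
\begin{equation}
N_7=a\cosh2a+\sinh2a,\qquad N_1=2a\cosh2a+(3a^2-1)\sinh2a .
\end{equation}
Then
\begin{equation}
\Pi_7=\frac{z_3\sinh2a}{N_7},\qquad
\Pi_1=\frac{z_3(3a\cosh2a-\sinh2a)}{N_1},\qquad
\Pi_1-\Pi_7=\frac{3a^2z_3}{N_1N_7}.
\end{equation}
The top component of $Q^{(1/6)}$ points along $(e_4+ie_3)/\sqrt2$, whose squared overlap with $n$ is $\xi/2$. Its form factor is therefore $\Pi_t=\Pi_7+\frac\xi2(\Pi_1-\Pi_7)$. The bottom component is orthogonal to $n$ and does not contribute to the potential.

In the flavor bulk we keep only the two light doublets. The source in Eq.~\eqref{eq:mix} then propagates like a massless Weyl fermion multiplied by
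\begin{equation}
G(p)=\lambda_q^2+\lambda_\chi^2\,\frac{p^2}{p^2+M_\chi^2}.
\end{equation}
Without the mixing, the boundary condition of $Q$ at $z_3$ is $SO(8)$ symmetric, and its determinant does not depend on $\xi$. The mixing multiplies this determinant by $1+G\,\Pi_t$. Including three colors and the mirror sector, and dropping a constant, we obtain
\begin{equation}
V_t=-\frac{3}{8\pi^2}\int_0^\infty{\rm d}p^2\,p^2\Big\{\ln\left[1+\xi\rho\right]+\ln\left[1+(1-\xi)\rho\right]\Big\},\qquad
\rho=\frac{G\,(\Pi_1-\Pi_7)}{2\,(1+G\,\Pi_7)}.
\label{eq:Vt}
\end{equation}
The function $\rho$ is positive and falls exponentially, so the integral is finite.

We now trade $(\lambda_q,\lambda_\chi,M_\chi)$ for $(\epsilon_q,\eta,M_Q)$. Using $\Pi_7(0)=2z_3/3$, we define them by
\begin{equation}
P(p)\equiv\frac{G\,\Pi_7(0)}{1+G\,\Pi_7(0)}=\epsilon_q^2\left(1+\frac{\eta\,p^2}{p^2+M_Q^2}\right).
\end{equation}
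Substituting in Eq.~\eqref{eq:Vt} gives $\rho=m_T^2K(p)/p^2$, where
\begin{equation}
m_T^2=\frac{9\,\epsilon_q^2\Lambda_3^2}{104},\qquad
K=\frac{P}{\epsilon_q^2}\;\frac{26\,a^4}{N_1\left[(1-P)N_7+\frac32P\sinh2a\right]}.
\label{eq:K}
\end{equation}
At small $a$ we have $N_7\to3a$ and $N_1\to26a^3/3$, so $K(0)=1$. The top mass is the first zero of $1+\xi\rho$, at $m_t^2\approx\xi m_T^2$. Hence $m_T=y_tf/\sqrt2$. At low energies, the pole of $P$ acts as a vector-like doublet of mass $M_Q$ with Yukawa coupling $\sqrt\eta\,y_t$ to $t_R$.

To minimize $V=V_t+\gamma\xi$, introduce
\begin{equation}
A=\left[\frac1K+\frac{\xi\,m_T^2}{p^2}\right]^{-1},\qquad
B=\left[\frac1K+\frac{(1-\xi)\,m_T^2}{p^2}\right]^{-1},\qquad
I_{XY}=\int{\rm d}\ln p^2\;XY .
\end{equation}
Differentiating Eq.~\eqref{eq:Vt} with respect to $\xi$,
\begin{equation}
V_t'=-\frac{3m_T^4}{8\pi^2}(1-2\xi)\,I_{AB},\qquad
V_t''=\frac{3m_T^4}{8\pi^2}\left(I_{AA}+I_{BB}\right)>0 .
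\end{equation}
The potential is strictly convex, so it has a single minimum in $\xi$. For $0<\gamma<-V_t'(0)$, this minimum lies in $0<\xi<1/2$ and satisfies $\gamma=-V_t'(\xi)$. The Higgs mass is
\begin{equation}
m_h^2=\frac{4\xi(1-\xi)}{f^2}\,V_t''=\frac{3y_t^4v^2}{8\pi^2}(1-\xi)\left(I_{AA}+I_{BB}\right).
\label{eq:mh}
\end{equation}
Since $\partial\xi/\partial\gamma=-1/V_t''$, the sensitivity to the normalization of either term of $V$ is
\begin{equation}
\Delta=\frac{\gamma}{\xi V_t''}=\frac{1-2\xi}{\xi}\,\frac{I_{AB}}{I_{AA}+I_{BB}}\;\leq\;\frac{f^2}{2v^2}-1 ,
\label{eq:bound}
\end{equation}
where we used $2AB\leq A^2+B^2$. The usual twin Higgs estimate $f^2/2v^2$ is thus a strict upper bound for this potential. The argument uses only the positivity of $\rho$. It still holds when the flavor-bulk KK modes are included, because each of them adds a positive term to $G$.

\begin{table}[t]
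\centering
\renewcommand{\arraystretch}{1.2}
\caption{Integrands for the benchmark of Eq.~\eqref{eq:bench}. Neighboring columns differ by $\ln4$ in $\ln p^2$.}
\vspace{0.2cm}
\begin{tabular}{|c|cccccccccc|}
\hline
$p$ [TeV] & 1/32 & 1/16 & 1/8 & 1/4 & 1/2 & 1 & 2 & 4 & 8 & 16\\
\hline\hline
$K$ & 1.000 & 1.001 & 1.003 & 1.011 & 1.045 & 1.160 & 1.433 & 1.508 & 0.676 & 0.040\\
$A$ & 0.048 & 0.168 & 0.447 & 0.770 & 0.966 & 1.134 & 1.423 & 1.506 & 0.676 & 0.040\\
$B$ & 0.002 & 0.008 & 0.033 & 0.119 & 0.355 & 0.754 & 1.228 & 1.445 & 0.673 & 0.040\\
\hline
\end{tabular}
\label{tab:int}
\end{table}

As a benchmark we take
\begin{equation}
f=1.23\,{\rm TeV},\qquad y_t=0.80,\qquad M_Q=3\,{\rm TeV},\qquad\eta=1.9,
\label{eq:bench}
\end{equation}
where $y_t$ is the running coupling near $\Lambda_{\rm IR}$. Then $m_T=0.696\,$TeV and $\epsilon_q^2=0.0874$. The brane couplings have their natural size, $\lambda_q\sqrt{z_3}=0.38$ and $\lambda_\chi\sqrt{z_3}=0.60$, and $M_\chi=3.3\,$TeV. The trapezoidal rule applied to Table~\ref{tab:int} gives $I_{AA}=10.8$, $I_{BB}=6.6$ and $I_{AB}=7.9$. Therefore
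\begin{equation}
m_h\approx125\,{\rm GeV},\qquad\Delta\approx10 .
\label{eq:result}
\end{equation}
The required soft breaking is $\gamma=0.065\,{\rm TeV}^4$, or $\delta\approx0.017$.

The value of $\eta$ was fixed by $m_h$. It is unique, since $K$ grows with $\eta$. For $\eta=0$ the same sums give $I_{AA}+I_{BB}=7.8$ and $m_h=84\,$GeV. The 4321 vector-like quark thus provides more than half of the Higgs quartic, and no cancellation is involved in it.

Both ingredients of Section~2.1 are needed. Without the fourth brane, $g_*\leq5$ would imply $f\geq3.2\,$TeV and $f^2/2v^2\geq85$. Without the mirror sector, the term to be cancelled would be $(3m_T^2/8\pi^2)\int{\rm d}p^2K\approx2.2\,{\rm TeV}^4$, more than 30 times $\gamma$.

We have neglected the following corrections to $m_h^2$.
\begin{itemize}
\item Weak gauge loops are suppressed relative to top loops by $\frac34(g_L^2/2y_t^2)^2\approx8\%$.
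\item Flavor-bulk KK modes multiply $G$ by roughly $a\coth a$. This is $1.08$ at $p=4\,$TeV, where the integrands peak.
\item A quartic coupling of $\Sigma$ of order one on the third brane adds about $[z_3\bar\sigma(z_3)]^4$ to $V''$, or $10\%$.
\item Higher loops are controlled by the 5D cutoff. Dimensional analysis puts it at $24\pi^3\Lambda_{\rm IR}/6g_*^2\approx13\,$TeV. This is above the momenta that dominate the integrals, but only about twice the first KK mass.
\end{itemize}
Altogether we estimate an error of about $30\%$ on $m_h^2$, which can be absorbed by shifting $\eta$ by $\pm0.8$.

The tuning is much less sensitive to these corrections, because all of them respect $Z_2$. Any $Z_2$-symmetric potential $V_s$ has $V_s'(1/2)=0$. The minimum of $V_s+\gamma\xi$ therefore satisfies $\gamma=\int_\xi^{1/2}V_s''$, and
\begin{equation}
\Delta=\frac{1-2\xi}{2\xi}\,\frac{\overline{V_s''}}{V_s''(\xi)},
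\end{equation}
where the bar denotes the average over $[\xi,1/2]$. The normalization of $V_s$ drops out. A short-distance correction proportional to $\xi(1-\xi)$ adds the same constant to both curvatures, so it preserves the bound in Eq.~\eqref{eq:bound}.

\subsection{Electroweak precision data and new states}

A low value of $f$ has to be confronted with EW data. The Higgs bulk is custodially symmetric. Moreover, $b_L$ is embedded with $T_L^3=T_R^3$, which protects its $Z$ coupling there~\cite{ACDP}. We estimate the shifts of the $b_L$ and $\tau_L$ couplings from flavor-bulk KK exchange to be of order $10^{-4}$. The main new effects are then in the oblique parameters~\cite{PT}, and there are three of them.

At tree level, the unbroken and broken $SO(8)$ fields have profiles $1$ and $\phi$. The difference between their kinetic terms gives, for $\phi\approx\phi_0$ and $g_*=5$,
\begin{equation}
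S_{\rm KK}=\frac{8\pi\xi}{g_*^2}\int_{z_3}^{z_{\rm IR}}\frac{{\rm d}z}{z}\,(1-\phi^2)+O(\pi v^2z_3^2)\approx0.025 .
\end{equation}
The integral equals $0.52$. The last term comes from the flavor bulk and is about $0.004$.

The reduced Higgs couplings give the logarithms of Ref.~\cite{BBRV}. With $M_{\rm KK}\approx2.5\,\Lambda_{\rm IR}$,
\begin{equation}
S_h=\frac{\xi}{12\pi}\ln\frac{M_{\rm KK}^2}{m_h^2}=0.008,\qquad
T_h=-\frac{3\xi}{16\pi c_W^2}\ln\frac{M_{\rm KK}^2}{m_h^2}=-0.025 .
\end{equation}

Finally, the vector-like doublet mixes with $t_R$, with $s_R^2=\eta\,m_t^2/M_Q^2=0.0041$ for $m_t=y_tv/\sqrt2$. We expand the one-loop formulae of Ref.~\cite{LS} to order $1/M_Q^2$, keeping only the logarithm in $S$:
\begin{equation}
T_\chi=\frac{3m_t^2\,s_R^2}{16\pi s_W^2m_W^2}\left(4\ln\frac{M_Q^2}{m_t^2}-6+\frac{4\eta}{3}\right)=0.067,\qquad
S_\chi=\frac{2s_R^2}{3\pi}\ln\frac{M_Q^2}{m_t^2}=0.005 .
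\end{equation}

The totals are $S\approx0.04$ and $T\approx0.04$, and they give
\begin{equation}
\delta m_W=(0.45\,T-0.29\,S)\,{\rm GeV}\approx+8\,{\rm MeV}.
\end{equation}
The CMS measurement~\cite{CMSW} lies $7\pm12\,$MeV above the SM prediction. Without the $\chi$ loop we would have found $-21\,$MeV. We estimate our own error at $15\,$MeV, from the uncertainty on $\eta$ and from KK loops that we have not computed. The close agreement of the central values is therefore partly accidental.

It is known that top partners can improve the EW fit of a twin Higgs~\cite{Contino}, and that 4321 fermions can raise $m_W$~\cite{Allwicher}. In our model, a field introduced for the leptoquark couplings does this, and for a given $M_Q$ the size of the effect is fixed by $m_h$.

The lightest new states with SM charges are the vector-like fermions and the 4321 vectors. The quark at $3\,$TeV is well above the pair-production limit of about $1.6\,$TeV~\cite{ATLASVLQ}. The first KK gluon lies near $7\,$TeV. This exceeds the $5.5\,$TeV limit for standard RS couplings~\cite{CMStt}, although our couplings differ and we have not recast that search. The KK modes of $Q$ start at the first zero of $N_7$ at imaginary momentum, near $9\,$TeV.

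The strongest pressure on the benchmark comes from Higgs rates. Visible couplings are reduced by $\sqrt{1-\xi}$, and decays to mirror fermions give an invisible branching ratio of about $3\%$. The signal strength is then about $0.93$, compared with the measured $1.05\pm0.06$ and $1.00\pm0.06$~\cite{Hrates}. If future data require $\xi=0.03$, Eq.~\eqref{eq:bound} still gives $\Delta<16$.

\section{Conclusions}

The per mille tuning of the three-brane model is not required by the leptoquark or by the multi-scale origin of flavor. A short additional interval with a twin Higgs lowers $\Delta$ from about $1400$ to about $10$. It leaves the 4321 vector spectrum unchanged and rescales the $U_1$ couplings of the top doublet by $4\%$. The vector-like quark of the 4321 model supplies the missing part of the Higgs quartic and compensates the shift of $m_W$. The model predicts a deficit of about $7\%$ in Higgs rates and invisible Higgs decays at the few percent level.

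Our results hold at one loop, with the errors estimated above. We have not performed a global fit to flavor and collider data, so present constraints on 4321 models apply here as they do to the original construction. From that construction we also inherit a large 5D $SU(4)_h$ coupling and a scalar mass chosen at the BF bound. The latter choice concerns the light Yukawas and is not counted in $\Delta$. We have not worked out the neutrino masses. Finally, the light mirror particles must be diluted in the early universe, for instance by asymmetric reheating~\cite{CCFH}.

\end{document}
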